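\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\syn}{\mathcal{S}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Asymptotically optimal bounds for the embedding\\ dimension of 2-torsion lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha(n)$ be the binary digit sum of $n$. Combining Adams operations with Morava $E$-theory of height two, we prove that, for $2\le e\le\alpha(n)$ and $m\ge n+\alpha(n)-e$, the $(2m+1)$-dimensional $2^e$-torsion lens space does not immerse in Euclidean space of dimension $\min\{4m-2\alpha(m),\,4n-2\alpha(n)+2e-2\}$. This frees the nonembedding theorem of Gonz\'alez, Landweber and Shimkus from its numerical hypothesis, as conjectured by Gonz\'alez, and strengthens its conclusion by as many as $2e-3$ dimensions. We also produce embeddings showing that the new bound is asymptotically optimal: for almost all $m$, and uniformly in $e\ge2$, the embedding dimension is $4m-\max\{2\alpha(m),\,6\alpha(m)-6e\}+o(\log m)$.
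\end{abstract}

\noindent{\it 2020 MSC:} 57R40, 57R42, 55N22, 55T15.

\noindent{\it Keywords and phrases:} lens spaces, Euclidean embeddings, stable cohomotopy Euler class, Morava $E$-theory, Adams filtration.

\section{Main results}\label{intro}

Write $\alpha(n)$ for the sum of the binary digits of $n$, and $\nu(n)$ for its $2$-adic valuation. Let $L^{2m+1}(2^e)$ be the orbit space of $S^{2m+1}\subset\C^{m+1}$ under the $2^e$-th roots of unity. Embeddings and immersions are smooth, and $\Emb(M)$ is the least $d$ for which $M$ embeds in $\R^d$.

Gonz\'alez, Landweber and Shimkus \cite[Theorem~1.1]{GLS} proved the nonembedding
\begin{equation}\label{old}
L^{2(n+\delta)+1}(2^e)\not\subset\R^{4n-2\alpha(n)+1},\qquad \delta=\max\{0,\alpha(n)-e\},
\end{equation}
under the hypothesis $e\ge\min\{\alpha(n)-6,\ \alpha(n)+1-2^{\nu(n)}\}$. Their proof rests on the Euler class calculations of Gonz\'alez \cite{G1,G2}, who conjectured in \cite{G2} that the hypothesis is superfluous. For $e=1$ this is so by the work of Davis \cite{Davis} and Astey \cite{Astey}, and we consider only $e\ge2$. Our first result shows that more than the conjecture is true.

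\begin{theorem}\label{main}
Let $2\le e\le\alpha(n)$ and $m\ge n+\alpha(n)-e$. Then $L^{2m+1}(2^e)$ does not immerse, and so does not embed, in $\R^d$, where
$$d=\min\{\,4m-2\alpha(m),\ \ 4n-2\alpha(n)+2e-2\,\}.$$
\end{theorem}

\begin{corollary}\label{conj}
The nonembedding \eqref{old} holds for all $n\ge1$ and $e\ge2$. If $\delta>0$, the lens space in \eqref{old} does not even immerse in $\R^{4n-2\alpha(n)+2}$.
\end{corollary}

Indeed, the case $\delta=0$ is covered by \cite{GLS}. For $\delta>0$ take $m=n+\delta$, and note that $2i-\alpha(i)=\nu((2i)!)$ is strictly increasing in $i$.

The first entry of the minimum is the Atiyah--Hirzebruch nonembedding dimension for $\CP^m$ \cite{AH}. Bounds of this size were obtained for lens spaces of very large torsion by Berrick \cite{Berrick}, and for $e\ge\alpha(m)$ in \cite{G1,GLS}. For typical $m$, Theorem~\ref{main} reaches this size as soon as $e$ is about $\frac23\alpha(m)$. We know of no improvement of the general bound \eqref{old} since \cite{GLS}. Later calculations for lens spaces, such as \cite{GVW,Minowa}, concern topological complexity.

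We turn to positive results. The embeddings constructed in \cite{GLS} lie a bounded number of dimensions below Whitney's. The next two theorems give much lower ones, corresponding to the two entries of the minimum.

\begin{theorem}\label{high}
Let $m\ge1$, $e\ge2$ and $2^h\ge3\alpha(m)$. Then $L^{2m+1}(2^e)$ embeds in Euclidean space of dimension $4m-2\alpha(\lfloor m/2^h\rfloor)+7$.
\end{theorem}

Together with \eqref{old}, this gives
$$4m-2\alpha(m)+2\ \le\ \Emb(L^{2m+1}(2^e))\ \le\ 4m-2\alpha(m)+2\log_2\alpha(m)+13$$
whenever $e\ge\max\{2,\alpha(m)\}$. If in addition $2^h$ divides $m$, the embedding in Theorem~\ref{high} is within five dimensions of the best possible, however large $\alpha(m)$ may be.

\begin{theorem}\label{low}
There is an integer-valued function $\epsilon(a)=o(a)$ with the following property. If $e\ge2$ and $m\le n-\epsilon(\alpha(n))$, then $L^{2m+1}(2^e)$ embeds in Euclidean space of dimension $4n-6\alpha(n)+6e+\epsilon(\alpha(n))$.
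\end{theorem}

The three theorems determine, to first order, how the embedding dimension depends on the torsion.

\begin{theorem}\label{asym}
As $m\to\infty$ through a set of density one, and uniformly in $e\ge2$, the embedding and immersion dimensions of $L^{2m+1}(2^e)$ are both
$$4m-\max\{\,2\alpha(m),\ 6\alpha(m)-6e\,\}+o(\log m).$$
\end{theorem}

Here $\alpha(m)\sim\frac12\log_2m$ for almost all $m$. The bound \eqref{old} corresponds to having $6\alpha(m)-4e$ in place of $6\alpha(m)-6e$.

A word on the methods. An immersion forces a stable cohomotopy Euler class to vanish. The arguments of \cite{Davis,G1,G2} test this vanishing in $ku$ or $BP$. We use the null-homotopy itself. It yields a class invariant under Adams operations, and the part of this class that is odd under a natural involution is determined up to a scalar. We then show that this odd part is not integral at height two.

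For the embeddings we show that Haefliger's obstruction has high Adams filtration, and then apply a vanishing line. Stolz \cite{Stolz} used cohomotopy Euler classes in a similar way for the level of projective spaces, and Gonz\'alez \cite{G3} proposed carrying his method over to configuration spaces. The comparison of Adams and Adams--Novikov filtrations through synthetic spectra follows an idea of Burklund, Hahn and Senger \cite[Appendix~B]{BHS}.

Section~\ref{smain} proves Theorem~\ref{main}. Section~\ref{sfil} contains the estimate of Adams filtration, which is applied in Sections~\ref{shigh} and~\ref{slow} to prove Theorems~\ref{high} and~\ref{low}. Section~\ref{sasym} derives Theorem~\ref{asym} and records what is left open.

\section{Proof of Theorem~\ref{main}}\label{smain}

For a vector bundle $V$ over a finite complex $X$, let $\gamma(V)\in\pi^0(X^{-V})$ be the stable cohomotopy Euler class \cite[Part~II, \S4]{CJ}. It is multiplicative, and it vanishes if $V$ has a nowhere zero section. By the Gysin sequence, a class that vanishes on the sphere bundle $S(V)$ is a multiple of $\gamma(V)$. A representation and its associated bundles will be denoted by the same symbol.

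Put $p=m+1$ and $r=d/2$, so that
\begin{equation}\label{r}
r\le2m-\alpha(m)\qquad\text{and}\qquad r\le2n-\alpha(n)+e-1.
\end{equation}
We assume that $L=L^{2m+1}(2^e)$ immerses in $\R^{2r}$ and reach a contradiction in four steps.

\medskip\noindent
Step 1. {\em The class determined by an immersion.}
Let $\eta$ and $\xi$ be the standard complex character and the real sign character of the two factors of $S^1\times\Z/2$. Set
$$N=\bigl(S(p\eta)\times S(p\eta\otimes\xi)\bigr)/(S^1\times\Z/2).$$
The circle bundle of $\eta^{2^e}$ over $N$ is the corresponding quotient by $\Z/2^e\times\Z/2$, and its first coordinate maps it to $L$. Since $TL\oplus\R=p\eta$, the immersion makes $p\eta\otimes\xi$ a subbundle of $(2r+1)\xi$ over this circle bundle. The second coordinate is a nowhere zero section of $p\eta\otimes\xi$. Hence, over $N$,
\begin{equation}\label{phi}
\gamma((2r+1)\xi)=\gamma(\eta^{2^e})\cdot\phi\quad\text{for some }\ \phi\in\pi^0\bigl(N^{\eta^{2^e}-(2r+1)\xi}\bigr).
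\end{equation}

We evaluate $\phi$ in even periodic Landweber exact theories $E$. In each case $E^0$ is a complete local domain of characteristic zero, with a formal group law $F$ of height one or two at the prime $2$. Write $\langle2\rangle(t)=[2](t)/t$ and
$$B=E^0[[y]]/\langle2\rangle(y),\qquad \mathcal O=B[[x]],\qquad z=x+_Fy,\qquad c=xz,\qquad g=[2^e](x).$$
Thus $x,y,z,g$ are the Euler classes of $\eta$, $\xi_\C$, $\eta\otimes\xi$, $\eta^{2^e}$. The ring $B$ is finite and free over $E^0$, and $2=yw$ for a unique $w\in B$. Let $\mathfrak a$ be the fractional ideal $y^{-r}(x^p,z^p)$ of $\mathcal O$.

\begin{lemma}\label{Phi}
The class $\phi$ determines an element $\Phi\in gy^{-r}\mathcal O/g\mathfrak a$ with $\Phi\equiv1$ modulo $\mathfrak a$. It is independent of the coordinate on the formal group, and natural for multiplicative transformations of such theories.
\end{lemma}

\begin{proof}
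Over $B(S^1\times\Z/2)$, the cohomology of the Thom space of $\xi$ is the ideal $(y)$ of $E^*[[x,y]]/[2](y)$. In degree zero this is a free $\mathcal O$-module on $y$. So, for a virtual complex representation $V$ made from $\eta^{2^e}$ and $\xi_\C$, sending the Thom class to the Euler class $e(V)$ identifies $E^0$ of the Thom spectrum of $\xi+V$ with $y\,e(V)\mathcal O$. A change of coordinate multiplies the Thom and Euler classes by the same unit, so the identification is canonical.

The sequence $x^p,z^p$ is regular on $\mathcal O$. By two Gysin sequences, passing to $N$ amounts to reducing modulo $(x^p,z^p)$. Now $-(2r+1)\xi=\xi-(r+1)\xi_\C$. Multiplication by $\gamma(\eta^{2^e})$ becomes the natural map $gy^{-r}\mathcal O/g\mathfrak a\to y^{-r}\mathcal O/\mathfrak a$, and $\gamma((2r+1)\xi)$ becomes $1$. The lemma follows from \eqref{phi}.
\end{proof}

Translation by $y$ is an involution of $\mathcal O$ which exchanges $x$ and $z$. Call an element {\em even} or {\em odd} if the involution fixes or negates it. Since $c\equiv x^2$ modulo $y$, the ring $\mathcal O$ is free on $1,x$ over $B[[c]]$, and $B[[c]]$ is the subring of even elements. In particular $g\in cB[[c]]$. The element $u=y/(z-x)$ is an odd unit.

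Let $\omega=(1+\cdots)\,dx$ be the invariant differential. The even elements $x+z$ and $dc/\omega$ vanish modulo $y$ and have constant term $y$. Therefore
\begin{equation}\label{units}
x+z=y\sigma,\qquad \omega=y^{-1}\sigma'\,dc,\qquad\text{with }\ \sigma,\sigma'\in B[[c]]^\times.
\end{equation}
From $(z-x)^2=(x+z)^2-4c$ we obtain, in $B[1/y][[x]]=B[1/y][[c]]$,
\begin{equation}\label{u}
u=\sum_{i\ge0}\binom{2i}{i}c^i\,y^{-2i}\,\sigma^{-2i-1}.
\end{equation}

Let $M$ be the odd part of $y^rc^{-p}g^{-1}\mathcal O$. It is the free $B[[c]]$-module on $h_0=u\,y^rc^{-p}g^{-1}$. For $h\in M$, take residues at $x=0$ in $B[1/2]((x))$ and set
$$\rho(h)=\Res\,h\,\omega\ \in B[1/2],\qquad \mu(h)=\Res\,h\,\Phi\,\omega\ \in B[1/y]/B.$$
Forms in $x^{-p}\mathcal O\omega+z^{-p}\mathcal O\omega$ have residue in $B$. So $\mu$ is well defined, and Lemma~\ref{Phi} gives
\begin{equation}\label{agree}
\mu(h)\equiv\rho(h)\pmod B\qquad\text{for }h\in gM.
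\end{equation}
Both functionals vanish on $c^{p+1}M$.

\medskip\noindent
Step 2. {\em Adams operations.}
Let $E$ be $2$-adic $K$-theory, and put $q=1+x$. Then $B=\Z_2$, $y=-2$, $c=1-q^2$, $u=q^{-1}$, $g=q^{2^e}-1$ and $\omega=dq/q$.

\begin{lemma}\label{rigid}
In $K$-theory there are $\vartheta\in\Z_2^\times$ and $\varepsilon\in\{0,1\}$ such that
$$\mu(fh_0)\equiv\vartheta\,\rho(fh_0)+\varepsilon f(0)/2\pmod{\Z_2}\qquad\text{for all }f\in\Z_2[[c]].$$
\end{lemma}

\begin{proof}
For odd $l$, the operation $\psi^l$ acts by $q\mapsto q^l$. It preserves $M$ and fixes $\Phi$. A change of variable in the residues shows that $\rho$ and $\mu$ are both invariant under $l\psi^l$.

Since $g\equiv c^{2^{e-1}}$ modulo $2$, division by $y^r$ identifies $M/2M$, together with these operators, with $q\,c^{-p-2^{e-1}}\F_2[[c]]$. Modulo $2$ we have $q^2=1+c$, $\psi^5c=c+c^4+c^5$ and $\psi^{-1}c=c/q^2$. So, up to higher powers of $c$,
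$$(\psi^5-1)(qc^i)=qc^{i+2},\qquad(\psi^{-1}-1)(qc^i)=(i+1)\,qc^{i+1}.$$
Let $M'=M$ if $p$ is even, and $M'=cM$ if $p$ is odd. Since $e\ge2$, the lowest exponent of $c$ in $M'/2M'$ is even. By Nakayama's lemma, the coinvariants of $M'/c^{p+1}M$ under the operators $l\psi^l$ form a cyclic $\Z_2$-module.

The element $2^rqc^{-p}$ lies in $gM\subset M'$, and
$$\rho(2^rqc^{-p})=-2^{r-1}\Res\,(1-c)^{-1/2}c^{-p}\,dc=-2^{r-1-2m}\binom{2m}{m}.$$
This number has valuation $r-1-2m+\alpha(m)$, which is negative by \eqref{r}. In particular $\rho$ is nonzero on a generator of the coinvariants, so $\mu\equiv\vartheta\rho$ on $M'$ for some $\vartheta\in\mathbb Q_2$. Applying \eqref{agree} to $2^rqc^{-p}$ gives $\vartheta-1\in2\Z_2$.

If $p$ is odd, $\mu-\vartheta\rho$ factors through $M/cM$, where $-\psi^{-1}$ acts as $-1$. Hence it is killed by $2$.
\end{proof}

\noindent
Step 3. {\em Passage to height two.}
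From now on $E$ is the Morava $E$-theory of a height two formal group over $\F_2$. Thus $E^0=\Z_2[[u_1]]$ and $[2](x)=2x+u_1x^2+\cdots$. The ring $B$ is regular local with parameters $y,w$ and residue field $\F_2$, and $w\equiv u_1$ modulo $y$.

\begin{lemma}\label{integral}
For this theory, $\rho(M)\subset B[1/y]+B[1/w]$.
\end{lemma}

\begin{proof}
Choose a complete discrete valuation ring $R$ dominating the localization $(E^0)_{(2)}$, with uniformizer $2$ and algebraically closed residue field. Over $R$ the law $F$ has height one, so it is isomorphic to the multiplicative law \cite{LT}. Write the isomorphism as $q-1=\beta x+\cdots$. Comparing $2$-series gives $\beta\equiv u_1$ modulo $2$.

Both $E$ and $K$-theory map multiplicatively to the Landweber exact theory with coefficients $R$, whose ring ``$B$'' is $R$ itself. The map $B\to R$ sends $y$ to a uniformizer and is injective modulo $y$. So it is injective, and $B[1/2]\cap R=B[1/w]$.

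By naturality of $\Phi$, the relation of Lemma~\ref{rigid} extends $R$-linearly and can be evaluated on the module $M$ of $E$. Mark the objects of Step~2 with a subscript $K$. Then $\omega=\beta^{-1}\omega_K$. At $x=0$ and modulo $2$, the ratios $y_K/y$, $c_K/c$, $g_K/g$, $u_K/u$ are $\beta,\beta^2,\beta,1$. Therefore, for $f\in B[[c]]$,
$$\mu(fh_0)-\vartheta\rho(fh_0)\equiv\varepsilon f(0)\,\beta^{2p-r}/2\equiv\varepsilon f(0)\,w^{2p-r-1}/y\pmod R.$$
The last term lies in $B[1/y]$, because $r<2p$, and $\mu(fh_0)$ is represented in $B[1/y]$. So $\vartheta\rho(fh_0)$ differs from an element of $B[1/y]$ by an element of $B[1/2]\cap R$. Since $\vartheta$ is a unit, the lemma follows.
\end{proof}

\noindent
Step 4. {\em The contradiction.}
Put $x_j=[2^j](x)$. Modulo $(y,w)$ the series $x_1$ is a unit times $x^4=c^2$. Hence $x_1=cw_0$, where $w_0=w+(\text{unit})\cdot c$ in $B[[c]]$. For $j\ge1$ write
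$$\langle2\rangle(x_j)=\langle2\rangle(x_j)-\langle2\rangle(y)=(y-x_j)\,w_j.$$
Then $w_j\equiv w$ modulo $x_j$, and $x_j$ is a multiple of $cw_0$. We obtain
$$g=c\,W\prod_{j=1}^{e-1}(y-x_j),\qquad\text{where }\ W=w_0w_1\cdots w_{e-1}.$$
Set
$$\Theta=y^{r-e}\,u\prod_{j=1}^{e-1}(1-x_j/y)^{-1}\ \in B[1/y][[c]].$$
By \eqref{units}, Lemma~\ref{integral} says that $\Theta/W\equiv\Theta_1+\Theta_2$ modulo $c^{p+1}$, with $\Theta_1\in B[1/y][c]$ and $\Theta_2\in B[1/w][c]$. Modulo $c^{p+1}$, the series $\Theta-W\Theta_1\equiv W\Theta_2$ then has coefficients in $B[1/y]\cap B[1/w]=B$.

Let $A_k=B[[c]]/(W,c^{k+1})$. The elements $W,c^{k+1},y$ form a system of parameters of $B[[c]]$, so $y$ is not a zero divisor on $A_k$. We have shown that
\begin{equation}\label{nopole}
\text{for every $k\le p$, the image of $\Theta$ in $A_k[1/y]$ lies in $A_k$.}
\end{equation}

Let $\mathfrak n=(w,c)$. Since $W\equiv w^e$ modulo $c\,\mathfrak n^{e-1}$, we have $\mathfrak n^{k+e}A_k=0$. The initial forms of $W$ and $c^{k+1}$ modulo $y$ form a regular sequence, so
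$$\mathrm{gr}_{\mathfrak n}(A_k/y)=\F_2[w,c]/\bigl(w^{e-1}(w+c),\,c^{k+1}\bigr).$$
In this ring $c^aw^b\ne0$ whenever $a\le k$ and $a+b\le k+e-1$. Indeed, such a monomial equals one of the basis elements $c^{a'}w^{b'}$ with $a'\le k$ and $b'<e$.

Call $i$ {\em $k$-admissible} if $i\le k$ and $i+\alpha(i)\le k+e-1$. By hypothesis $n$ is $p$-admissible. Let $k\le p$ be least such that some integer $\ge n$ is $k$-admissible, and let $n'\ge n$ be the largest $k$-admissible integer. If $n'$ is odd, then $n'<k$. Otherwise $\alpha(n')<e\le\alpha(n)$, so that $n'-1\ge n$, and $n'-1$ would be $(k-1)$-admissible.

Now expand $\prod_j(1-x_j/y)^{-1}=\sum_lb_l\,(cw_0/y)^l$ with $b_l\in B[[c]]$. Here $b_0=1$, and $b_1=\sum_jx_j/x_1$ is a unit. Since $\binom{2i}{i}$ is an odd multiple of $(yw)^{\alpha(i)}$, formula \eqref{u} expresses $y^{e-r}\Theta$ as the sum over $i,l\ge0$ of terms
\begin{equation}\label{term}
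(\text{unit})\cdot b_l\ c^{i+l}\,w^{\alpha(i)}\,w_0^l\ y^{-(2i-\alpha(i)+l)}.
\end{equation}
Such a term vanishes in $A_k[1/y]$ unless $i+l\le k$ and $i+\alpha(i)+2l\le k+e-1$. In that case $i+l$ is $k$-admissible, because $\alpha(i+l)\le\alpha(i)+l$, and
$$2i-\alpha(i)+l\ \le\ 2(i+l)-\alpha(i+l)\ \le\ 2n'-\alpha(n').$$
Equality holds throughout only for $(i,l)=(n',0)$ and, when $n'$ is odd, for $(i,l)=(n'-1,1)$. Therefore $y^{2n'-\alpha(n')+e-r}\Theta$ lies in $A_k$. Modulo $y$, its initial form is $c^{n'}w^{\alpha(n')}$ if $n'$ is even, and
$$c^{n'}w^{\alpha(n')}+c^{n'}w^{\alpha(n')-1}(w+c)=c^{n'+1}w^{\alpha(n')-1}$$
if $n'$ is odd. Both monomials are nonzero. So $\Theta$ has a pole in $y$ of order exactly $2n'-\alpha(n')+e-r$, which is positive by \eqref{r}. This contradicts \eqref{nopole} and proves Theorem~\ref{main}. \qed

\section{Euler classes of high Adams filtration}\label{sfil}

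Let $\T\subset U(2)$ be the diagonal torus and $\mathcal G=\T\rtimes\Sigma_2$ its normalizer. Under $\mathcal G$, the traceless Hermitian matrices split as $\ell\oplus\lambda$. Here $\ell$ is the sign character of $\Sigma_2$. The representation $\lambda$ is the real plane $\C$, on which $(t_1,t_2)\in\T$ acts by $t_1\bar t_2$ and $\Sigma_2$ acts by conjugation. For $j\ge2$ put
$$Y(m,j)=\bigl(S^{2m+1}\times S^{2m+1}\times S(j\ell)\bigr)/\mathcal G=(\CP^m\times\CP^m\times S^{j-1})/\Sigma_2.$$
Let $D_r$ be the spectrum of sections of $S^{r\lambda}$ over $Y(m,j)$, so that $\gamma(r\lambda)\in\pi_0D_r$. From now on spectra are $2$-local, and homology has coefficients in $\F_2$.

We use the functor $\syn$ from spectra to $H\F_2$-synthetic spectra \cite{Pst}, \cite[\S9]{BHS}. The groups $\pi_{i,s}$ are indexed by stem and filtration, so categorical suspension is $\Sigma^{1,-1}$ and $\tau\in\pi_{0,-1}$. We need the following properties.
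\begin{itemize}
\item[(S1)] $\syn$ is symmetric monoidal. It preserves filtered colimits, and cofiber sequences that are short exact in homology.
\item[(S2)] $\tau^{-1}\syn X=X$ and $\pi_{i,s}(\syn X/\tau)=\Ext^{s,i+s}(H_*X)$, the Adams $E_2$-term, compatibly with products. Classes of $\pi_iX$ coming from $\pi_{i,s}\syn X$ have Adams filtration at least $s$.
\item[(S3)] The spheres $S^{0,s}$ and the maps $\tau$ form a symmetric monoidal functor on the ordered group $\Z$ \cite[Lemma~2.4]{CDN}.
\item[(S4)] If $f\colon X\to X'$ is zero in homology, then $\syn f=\tau\tilde f$, where $\tilde f\colon\Sigma^{0,1}\syn X\to\syn X'$ is the fiber of $\syn X'\to\syn(Cf)$. This description is functorial in $f$.
\end{itemize}

\begin{proposition}\label{filtration}
Suppose that $r\ge1$, $2m-r<2^h$ and $k<\alpha(\lfloor m/2^h\rfloor)$. Then $\gamma(r\lambda)$ comes from $\pi_{0,k}\syn D_r$.
\end{proposition}

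The proof lifts to cohomotopy the $2$-divisibility of the coefficients of $(x-z)^r$. Write $Y=Y(m,j)$ and $H^*B\T=\F_2[x,z]$. An {\em ideal} will mean a monomial ideal of $\F_2[x,z]$ which is symmetric in $x$ and $z$. For an ideal $I$, let $Y_I\subset Y$ be the image of the sets $e^{2a}\times e^{2b}\times S^{j-1}$ with $x^az^b\notin I$. Let $D_r(I)$ be the spectrum of sections of $S^{r\lambda}$ that are trivial on $Y_I$.

The cellular cochains of $Y$ split according to the $\Sigma_2$-orbits of monomials. Hence $H^*(Y,Y_I)\to H^*Y$ is injective, and so is $H_*D_r(I)\to H_*D_r$.

Apply one cellular approximation of the diagonal of $\CP^m$ to both factors. This deforms the diagonal of $Y$ to a map that sends $Y_{II'}$ into $Y_I\times Y\cup Y\times Y_{I'}$ for all $I,I'$. We get pairings $D_r(I)\wedge D_{r'}(I')\to D_{r+r'}(II')$, natural in the ideals, which refine the usual product.

For a chain of ideals $I_\bullet=(I_0\subset I_1\subset\cdots)$, put $X_s=\syn D_r(I_s)$, and let $\mathcal D_r(I_\bullet)$ be the colimit of
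$$X_0\xleftarrow{\ \tau\ }\Sigma^{0,-1}X_0\longrightarrow\Sigma^{0,-1}X_1\xleftarrow{\ \tau\ }\Sigma^{0,-2}X_1\longrightarrow\Sigma^{0,-2}X_2\xleftarrow{\ \tau\ }\cdots.$$
By (S3), this colimit is a symmetric monoidal functor of the filtered object $X_\bullet$, and it turns the shift map of the filtration into $\tau$. So there are pairings $\mathcal D_r(I_\bullet)\otimes\mathcal D_{r'}(I'_\bullet)\to\mathcal D_{r+r'}(J_\bullet)$ whenever $I_sI'_{s'}\subset J_{s+s'}$ for all $s,s'$. Moreover, with $I_{-1}=0$,
\begin{equation}\label{modtau}
\pi_{0,0}\bigl(\mathcal D_r(I_\bullet)/\tau\bigr)=\bigoplus_{s\ge0}\Ext^{s,s}\bigl(H_*D_r(I_s)/H_*D_r(I_{s-1})\bigr),
\end{equation}
and on these groups the pairings are induced by the cup product of $Y$. We say that $I_\bullet$ {\em carries} $r$ if $\gamma(r\lambda)$ lifts along the natural map $\mathcal D_r(I_\bullet)\to\syn D_r$.

\begin{lemma}\label{square}
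The number $r=2^i$ is carried by the chain with $I_s=(x^{r/2^s},z^{r/2^s})^{2^s}$ for $s\le i$, and $I_s=I_i$ for $s>i$.
\end{lemma}

\begin{proof}
Over $Y_{(x,z)}=(S^1\times S^1\times S(j\ell))/\mathcal G$ the bundle $\lambda$ has the nowhere zero section $t_1\bar t_2$. This settles $i=0$.

Suppose the lemma holds for $r$, and put $J_s=I_s^2$. The chain claimed for $2r$ is given by $K_0=(x^{2r},z^{2r})$ and $K_s=J_{s-1}$ for $s\ge1$. Let $\gamma$ be a lift of $\gamma(r\lambda)$, with components $\gamma_s$ in \eqref{modtau}. Its square lies in $\pi_{0,0}\mathcal D_{2r}(J_\bullet)$ and has components $\sum_{a+b=s}\gamma_a\gamma_b$.

Let $s\ge1$. The terms with $a,b>0$ vanish because $I_aI_b\subset J_{s-1}$. The other two terms cancel, because the product in $\Ext$ is commutative. For $s=0$, the group $H^{2r}(Y,Y_{I_0})$ is spanned by the transfer $\mathrm{tr}(x^r)$ from the double cover of $Y$, and $\mathrm{tr}(x^r)^2=\mathrm{Sq}^{2r}\mathrm{tr}(x^r)=\mathrm{tr}(x^{2r})$. So $\gamma_0^2$ comes from $\Ext^{0,0}(H_*D_{2r}(K_0))$.

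The inclusions $J_{s-1}\subset K_s\subset J_s$ give a cofiber sequence
$$\syn D_{2r}(K_0)/\tau\longrightarrow\mathcal D_{2r}(J_\bullet)/\tau\longrightarrow\mathcal D_{2r}(J_\bullet)/\mathcal D_{2r}(K_\bullet).$$
We have shown that the image of $\gamma^2$ in the middle term comes from the left-hand term. Hence $\gamma^2$ lifts to $\mathcal D_{2r}(K_\bullet)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{filtration}]
Write $r=\sum2^i$ in binary and multiply the lifts given by Lemma~\ref{square}. Then $r$ is carried by a chain $I_\bullet$ in which $I_s$ is generated by products $\prod x^{a_i}z^{2^i-a_i}$ with $\sum\nu\binom{2^i}{a_i}\le s$. Put $a=\sum a_i$. Since $\nu(r!)=\sum\nu(2^i!)$ and $\prod a_i!$ divides $a!$, each such generator $x^az^{r-a}$ has $\nu\binom ra\le s$.

Suppose that $a$ and $r-a$ are at most $m$. Then both exceed $m-2^h$. So each of $\lfloor a/2^h\rfloor$ and $\lfloor(r-a)/2^h\rfloor$ equals $\lfloor m/2^h\rfloor$ or $\lfloor m/2^h\rfloor-1$. Thus $a$ and $r-a$ have at least $k$ binary ones in common, and Kummer's theorem gives $\nu\binom ra\ge k$.

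Consequently, for $s<k$ we have $I_s\subset(x^{m+1},z^{m+1})$ and $D_r(I_s)=0$. The map $\mathcal D_r(I_\bullet)\to\syn D_r$ therefore factors through $\tau^k\colon\Sigma^{0,-k}\syn D_r\to\syn D_r$.
\end{proof}

\section{Proof of Theorem~\ref{high} (Haefliger's obstruction)}\label{shigh}

Let $\Gamma\subset\mathcal G$ be the group of monomial matrices whose nonzero entries are $2^e$-th roots of unity, where $e\ge2$. Let $\widetilde{\mathcal F}\subset S^{2m+1}\times S^{2m+1}$ consist of the pairs with distinct images in $L^{2m+1}(2^e)$. Then $\mathcal F=\widetilde{\mathcal F}/\Gamma$ is the space of unordered pairs of distinct points of the lens space. It has the homotopy type of a finite complex of dimension $4m+1$.

\begin{fact}[{\cite{Haefliger}, \cite[Part~II, \S4]{CJ}}]\label{haefliger}
If $d\ge3m+3$ and $\gamma(d\ell)=0$ over $\mathcal F$, then $L^{2m+1}(2^e)$ embeds in $\R^d$.
\end{fact}

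The class $\gamma(d\ell)$ vanishes on a double cover, so it suffices to prove that it vanishes $2$-locally. Let $G\subset\Gamma$ be generated by the scalars in $\Gamma$ together with
$$s_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad s_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Put $Z(m,j)=\bigl(S^{2m+1}\times S^{2m+1}\times S(j\ell)\bigr)/G$. This space maps to $Y(m,j)$.

\begin{lemma}\label{reduce}
Let $S^0\to Q$ be a map to a spectrum that has a filtration with $j$ layers, each an $MU$-module. Assume that $2r+j\ge3m+3$. If $\gamma(r\lambda)$ vanishes in the $Q$-cohomology of $Z(m,j)$, then $\gamma((2r+4j)\ell)$ vanishes in the $Q$-cohomology of $\mathcal F$.
\end{lemma}

\begin{proof}
Consider the sphere bundle $\mathcal E=(\widetilde{\mathcal F}\times S(j\lambda))/\Gamma$ over $\mathcal F$. The group $\Gamma$ acts on $\lambda$ through a dihedral group, with determinant $\ell$. The dihedral action on $S(j\lambda)$ is free outside a disjoint union of spheres $S^{j-1}$, one for each reflection. These spheres form two orbits, represented by the fixed spheres of $s_1$ and of $s_3=\left(\begin{smallmatrix}0&\zeta\\1&0\end{smallmatrix}\right)$, where $\zeta$ is a primitive $2^e$-th root of unity. Their stabilizers are $G$ and the group $G'$ generated by $s_2$, $s_3$ and the scalars in $\Gamma$. We claim that $\gamma((2r+j)\ell)$ vanishes in $Q$-cohomology on the two corresponding parts of $\mathcal E$.

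Let $\ell'$ be the real character of $G$ that is trivial on the scalars and on $s_1$, and nontrivial on $s_2$. Then $\lambda=\ell'\oplus\ell\ell'$ on $G$, and the first part is $(\widetilde{\mathcal F}\times S(j\ell'))/G$. The change of basis $(a,b)\mapsto(a+b,a-b)$ exchanges $s_1$ and $s_2$. On $\widetilde{\mathcal F}$ both $a+b$ and $a-b$ are nonzero. After normalizing them, we get a map from the first part to $Z(m,j)$ which pulls $\ell'$ back to $\ell$. Over $\R\mathrm P^{j-1}$ the bundle $r\ell$ embeds in the trivial bundle of rank $r+j$. Hence $r\lambda$ is a summand of $(2r+j)\ell'$ over $Z(m,j)$, and the claim follows for the first part.

For the second part, raise all coordinates to the power $2^{e-1}$. Since $e\ge2$, this maps $\widetilde{\mathcal F}$ to $\C^{2m+2}-0$ equivariantly along a homomorphism from $G'$ to the cyclic group generated by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Identify $\C^{2m+2}$ with $\mathbb H^{m+1}$ over $\R$, so that this generator is left multiplication by $\mathbf j$. The map $a\mapsto\bar a\,\mathbf i\,a\in\mathrm{Im}\,\mathbb H$ changes sign under $a\mapsto\mathbf ja$. Applied to each coordinate, it gives a nowhere zero section of $(3m+3)\ell$. This proves the claim.

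The claim extends to tubular neighborhoods of the two parts. On the complement of the two parts, $\ell$ is pulled back from a manifold of dimension $2j-1$, so $\gamma(2j\ell)=0$ there. The product $\gamma((2r+3j)\ell)$ therefore vanishes in the $Q$-cohomology of $\mathcal E$. By the Gysin sequence, the image of $\gamma((2r+4j)\ell)$ in the $Q$-cohomology of $\mathcal F$ is a multiple of $\gamma(\ell\oplus\lambda)^j$.

Finally, $\ell\oplus\lambda$ is pulled back from a bundle of odd rank over a complex Grassmannian. Its Euler class is zero in $MU$-theory, since the relevant Thom spectrum has only odd-dimensional cells. So $\gamma(\ell\oplus\lambda)$ acts as zero on cohomology with coefficients in each layer of $Q$, and its $j$-th power acts as zero on $Q$-cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}]
Put $k=\alpha(\lfloor m/2^h\rfloor)-1$. We want an embedding in dimension $4m-2k+5$. For $k\le1$ this is Whitney's theorem. Assume $k\ge2$. Then $m\ge7\cdot2^h>21k$, which gives the inequalities needed below.

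Take $j=k$ and $r=2m-3k+2$. By Proposition~\ref{filtration}, $\gamma(r\lambda)$ has Adams filtration at least $k$ over $Y(m,k)$, and hence over $Z(m,k)$. Apply Lemma~\ref{reduce} with $Q=S^0/\overline H^{\wedge k}$, where $\overline H$ is the fiber of $S^0\to H\F_2$. It shows that $\gamma(d\ell)$ has Adams filtration at least $k$ over $\mathcal F$, for $d=4m-2k+4$.

Over $\mathcal F$, the transfer followed by the projection gives a fiberwise stable map $S^0\to S(\ell)_+\to S^0$ of degree two. Its composite with $\gamma(\ell)$ is null, so $\gamma(\ell)$ factors through its fiberwise cofiber $\mathcal M$. Thus $\gamma((d+1)\ell)$ is the image of a class of Adams filtration at least $k$ in $\pi_0X$, where $X$ is the spectrum of sections of $S^{d\ell}\wedge\mathcal M$.

The degree two map is zero in mod $2$ cohomology, so the skeletal spectral sequence $H^*\mathcal F\otimes H_*(S^0/2)\Rightarrow H_*X$ collapses. Hence $H^*X$ is free over the exterior algebra on $\mathrm{Sq}^1$. It vanishes below degree $d-(4m+1)=3-2k$. For such a module, Adams' vanishing theorem \cite[Theorem~2.1]{Adams} says that $\Ext^s$ is zero in the stems less than $2s-2$ above the bottom degree. So $\pi_0X$ has no nonzero class of filtration at least $k$. Therefore $\gamma((d+1)\ell)=0$, and Fact~\ref{haefliger} applies.
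\end{proof}

\section{Proof of Theorem~\ref{low}}\label{slow}

We now replace Adams' line of slope $1/2$ by a line of slope $1/6$. We use the following form of the nilpotence theorem, due to Hopkins and Smith; see \cite[\S3]{Mathew} and \cite[Appendix~B]{BHS}.

\begin{fact}\label{nilp}
There is a function $f(t)=o(t)$ such that, for every $(-t)$-connective $2$-local spectrum $X$, each class in $\pi_0X$ of Adams--Novikov filtration at least $f(t)$ is zero.
\end{fact}

\noindent
Step 1. {\em A model for the obstruction group.}
For a virtual representation $V$ of $\mathcal G$, the Thom spectrum $B\T^V$ has an action of $\Sigma_2$. All the $V$ below are complex on $\T$. For a spectrum or synthetic spectrum $X$ with an action of $\Sigma_2$, put $X^{[j]}=\mathrm{Map}(S(j\ell)_+,X)^{h\Sigma_2}$. This has a natural filtration with layers $\Sigma^{-l}X$, for $0\le l<j$. Set
$$V(m,r)=r\lambda-(m+1)\C^2+2+2\ell,\qquad t=4m-2r=-\dim V(m,r).$$
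The tangent bundle of $\CP^m\times\CP^m$ is $(m+1)\C^2-2-2\ell$. So Atiyah duality, followed by the inclusion into $B\T$, gives a map $D_r\to(B\T^{V(m,r)})^{[j]}$ whose cofiber is $(2m-t-j)$-connected. Let $\theta(m,r)$ be the image of $\gamma(r\lambda)$. Since $\CP^m\times\CP^m$ is the zero set of a transverse equivariant section of $\C^2$ over $\CP^{m+1}\times\CP^{m+1}$, we have
\begin{equation}\label{shift}
\theta(m,r)=\gamma(\C^2)\,\gamma(\lambda)^N\,\theta(m+1,r-N)\qquad(0\le N\le r).
\end{equation}

Let $\lambda_2$ be defined like $\lambda$, but with weight $(t_1\bar t_2)^2$. Squaring is an equivariant map $S^\lambda\to S^{\lambda_2}$. Let $P(V)$ be the cofiber of the induced map $B\T^{V+\lambda-\lambda_2}\to B\T^V$.

Put $\chi=\det^{2^{e-1}}$. The map $\gamma(\chi)\colon S^0\to S^\chi$ is $\gamma(\det)$ followed by $e-1$ squaring maps. These have degree two, so they induce zero on the homology of the spectra $B\T^V$ and, by parity, on that of the spectra $P(V)$. By (S4) we can define
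$$X(V)=\mathrm{cofiber}\bigl(\Sigma^{0,e-1}\syn P(V-\chi)\longrightarrow\syn P(V)\bigr).$$
This construction is compatible with the $\Sigma_2$-actions and with multiplication by Euler classes. If $\dim V=-t$, then $X(V)$ is built from cells $S^{i,s}$ with $i\ge-t-1$ and $s\le e$.

\begin{lemma}\label{model}
Let $Q$ be a connective spectrum under $S^0$, and assume that $2m\ge t+j+4$. If $\theta(m,r)$ maps to zero in $\pi_0\bigl(Q\wedge\tau^{-1}X(V(m,r))^{[j]}\bigr)$, then $\gamma((r+1)\lambda)$ vanishes in the $Q$-cohomology of $Z(m,j)$.
\end{lemma}

\begin{proof}
Let $\mathcal M_1$ and $\mathcal M_2$ be the fiberwise cofibers of $S^{\lambda-\lambda_2}\to S^0$ and $S^{-\chi}\to S^0$. By the connectivity estimate above, $\gamma(r\lambda)$ is null as a section of $Q\wedge S^{r\lambda}\wedge\mathcal M_1\wedge\mathcal M_2$ over $Y(m,j)$. Both $\lambda_2$ and $\chi$ have nonzero $G$-fixed vectors, so their Euler classes vanish over $Z(m,j)$. Over that space, therefore, $\gamma(\lambda)\colon S^0\to S^\lambda$ extends over $\mathcal M_1$, and $S^0\to\mathcal M_2$ has a retraction. The lemma follows.
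\end{proof}

\noindent
Step 2. {\em The $v_1$-torsion and $v_1$-periodic parts.}
Put $U=\syn MU$. The Adams spectral sequence of $MU$ collapses, and
$$\mathcal R=\pi_{*,*}U=\Z_{(2)}[\tau,v_0,v_1,\dots,b_2,b_4,b_5,\dots]/(\tau v_0-2).$$
Here $v_i$ has bidegree $(2^{i+1}-2,1)$, and $b_i$ has bidegree $(2i,0)$, with $i+1$ not a power of two.

Let $A_1$ be a finite spectrum whose cohomology is the subalgebra $A(1)$ of the Steenrod algebra \cite{DM}. Let $\mathsf C\to S^{0,0}\to\mathsf L$ be the finite localization sequence for the dualizable object $\syn A_1$. The Adams $E_2$-term of $MU\wedge A_1$ is free over $\mathcal R/(\tau,v_0,v_1)$ on classes in bidegrees $(0,0)$ and $(2,0)$. It vanishes in odd stems, and in positive filtration below stem six. So $U\otimes\syn A_1$ is a sum of two shifts of $U/(v_0,v_1)$, and $\mathsf C\otimes U$ is the local cohomology object $\Sigma^{-2}U/(v_0^\infty,v_1^\infty)$.

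\begin{lemma}\label{lines}
Let $\dim V=-t\le0$, and disregard the $\Sigma_2$-actions.
\begin{itemize}
\item[(a)] $\pi_{i,s}(\mathsf C\otimes U\otimes X(V))=0$ when $6(s-e)>i+t+5$.
\item[(b)] For $N=t+j+2e+2$, the map
$$\varphi=\tau\,\gamma(\C^2)\,\gamma(\lambda)^N\colon\ \Sigma^{0,-1}X(V-\C^2-N\lambda)\longrightarrow X(V)$$
kills $\pi_{i,s}(\mathsf L\otimes U\otimes X(V-\C^2-N\lambda))$ when $i\le j$ and $s\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The homotopy of $\mathsf C\otimes U$ is generated by the classes $\Sigma^{-2}v_0^{-a}v_1^{-b}$ with $a,b\ge1$, multiplied by monomials in $\tau$, the $b_i$, and $v_2,v_3,\dots$. All of these satisfy $6s\le i+4$. Part (a) follows by induction over the cells of $X(V)$.

For (b), let $x,z$ be the $MU$-Euler classes of the two coordinate characters of $\T$. Put $y=z-_Fx$ and $\delta=x+_Fz$. Up to units, $\gamma(\lambda)$, $\gamma(\C^2)$ and $\gamma(\det)$ act as $y$, $xz$ and $\delta$. For a power series $a\in(x,z)$ write
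$$\{a\}=\langle2\rangle(a)/\tau=v_0+(\text{unit})\,v_1a+\cdots.$$
By (S4), $\pi_{*,*}(U\otimes\syn P(V))$ is the cokernel of the injective map $\{y\}$ between free $\mathcal R$-modules. It is filtered by copies of $\mathcal R/v_0$, generated in filtration zero and in even stems $\ge-t$. It is $v_0$-power torsion and has no $\tau$-torsion, and $x,z$ act on it locally nilpotently.

It follows that $\mathsf L\otimes U\otimes X(V)=v_1^{-1}U\otimes X(V)$. Since $v_1^{-1}\mathcal R/v_0$ lies in the region $2s\le i$, it also follows that
\begin{equation}\label{half}
\pi_{i,s}(\mathsf L\otimes U\otimes X(V))=0\qquad\text{when }\ 2(s-e)>i+t+1.
\end{equation}
The groups on the left are the cokernel (in even stems) and the kernel (in odd stems) of multiplication by
$$\kappa=\delta\prod_{l=0}^{e-2}\{[2^l](\delta)\}.$$
So they form a module over $\mathcal A/\kappa$, where $\mathcal A=(v_1^{-1}\mathcal R)[[x,z]]/\{y\}$. Up to a unit and the Thom isomorphism, $\varphi$ acts as $\tau xz\,y^N$.

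Let $\doteq$ denote equality up to a unit in $\mathcal A$. For $a\in(x,z)$ we have $\{a\}=\{a\}-\{y\}\doteq a-y$. Since $[2](y)=0$ in $\mathcal A$,
$$\{\delta\}\doteq\delta-_Fy=[2](x)=\tau x\{x\}\doteq\tau x(x-_Fy)=\tau xz.$$
The other $e-1$ factors of $\kappa$ are $\delta$ and the elements $\{[2^l](\delta)\}\doteq y-[2^l](\delta)$ with $l\ge1$. Up to units, each of them is congruent to $y$ modulo $\tau$. Thus $\kappa\doteq\tau xz\,\Pi$, where $\Pi$ is a product of $e-1$ factors of the form $y-\tau\beta$.

Repeated division by $\Pi$ gives $y^N\in(\Pi,\tau^{N-e})$. Hence $\tau xz\,y^N$ is divisible by $\tau^{N-e}$ in $\mathcal A/\kappa$. So $\varphi$ sends a class of bidegree $(i,s)$ to $\tau^{N-e}$ times a class of bidegree $(i,s+N-e-1)$. For $i\le j$ and $s\ge0$ the latter class is zero by \eqref{half}.
\end{proof}

\noindent
Step 3. {\em Conclusion.}
Let $a=\alpha(n)$. For bounded $a$ we may take $\epsilon(a)=6a$ and use Whitney's theorem, so assume that $a$ is large. Put $j=\max\{2,f(6a)\}$, and let $h$ be least with $2^h>9^j(8a+j+4)$. Both $j$ and $h$ are $o(a)$. Set
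$$k=a-h-1,\qquad t=6(k-e)-26j,\qquad m=n-2j,\qquad r=2m-t/2.$$
We show that $L^{2m+1}(2^e)$ embeds in dimension
$$d=2(r+1)+4j=4n-6a+6e+(22j+6h+8).$$
Smaller lens spaces are submanifolds of this one, so the theorem will follow with $\epsilon(a)=22j+6h+8$. If $t\le0$, Whitney's theorem applies again. Assume $t>0$, so that $e<a$, $t<6a$ and $k>4j$. Since $n\ge2^a-1$, the numerical hypotheses of Fact~\ref{haefliger} and of Lemmas~\ref{reduce} and~\ref{model} hold.

Define $V_l=V(m+l,r_l)$ and $t_l=-\dim V_l$ by
$$r_0=r,\qquad r_{l+1}=r_l-(t_l+j+2e+2).$$
Then $t_{l+1}+j+2e+4=3(t_l+j+2e+4)$. Hence $2n-r_{2j}=t_{2j}/2<2^h\le n$. By Proposition~\ref{filtration}, the image of $\theta(n,r_{2j})$ comes from $\pi_{0,k}X(V_{2j})^{[j]}$. Apply to this lift the $2j$ maps $\varphi$ of Lemma~\ref{lines}(b), leading from $X(V_{2j})$ to $X(V_0)$. By \eqref{shift}, the result is a class $\tilde\theta\in\pi_{0,k-2j}X(V_0)^{[j]}$ which represents the image of $\theta(m,r)$.

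Let $\overline U$ and $\overline{MU}$ be the fibers of the unit maps, and put $\mathsf Q=S^{0,0}/\overline U^{\otimes j}$. Then $Q=\tau^{-1}\mathsf Q=S^0/\overline{MU}^{\wedge j}$. The $j$ layers $U\otimes\overline U^{\otimes l}$ of $\mathsf Q$ are sums of shifts $\Sigma^{i,l}U$ with $i\ge0$. The tensor product of this filtration with that of $X^{[j]}$ is a filtration of $\mathsf Q\otimes X^{[j]}$, natural in $X$, with fewer than $2j$ layers. Each layer is a sum of objects
$$\Sigma^{i,s}\,U\otimes X,\qquad i>-j,\quad 0\le s<2j.$$

After tensoring with $\mathsf L$, each of the $2j$ maps $\varphi$ is zero on the homotopy of the layers in the bidegree of our class, by Lemma~\ref{lines}(b). So each of them moves the class one step deeper into the filtration, and $\tilde\theta$ maps to zero in $\mathsf L\otimes\mathsf Q\otimes X(V_0)^{[j]}$. On the other hand, Lemma~\ref{lines}(a) applied to the layers gives
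$$\pi_{0,k-2j}\bigl(\mathsf C\otimes\mathsf Q\otimes X(V_0)^{[j]}\bigr)=0,$$
because $6(k-4j+1-e)>j+t+4$. Therefore $\tilde\theta$ is already zero in $\mathsf Q\otimes X(V_0)^{[j]}$.

Invert $\tau$. By Lemmas~\ref{model} and~\ref{reduce}, $\gamma(d\ell)$ vanishes in the $Q$-cohomology of $\mathcal F$. This says that it has Adams--Novikov filtration at least $j$. It lies in $\pi_0$ of a spectrum with cells in dimensions at least $d-4m-1>-6a$, so it is zero by Fact~\ref{nilp}. Fact~\ref{haefliger} gives the embedding. \qed

\section{Lower vs.~upper bounds}\label{sasym}

\begin{proof}[Proof of Theorem~\ref{asym}]
Put $l=\log_2m$ and $H=\lceil2\log_2l\rceil$. Discard those $m$ for which $\alpha(m)<H+2$, and those for which the interval $[m-3l,m+3l]$ contains a multiple of $2^H$. They form a set of density zero. For the remaining $m$, every $n$ in that interval satisfies $|\alpha(n)-\alpha(m)|\le H$.

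Let $e'=\min\{e,\alpha(m)-H\}$ and $n=m-\alpha(m)-H+e'$. Then $2\le e'\le\alpha(n)$ and $m\ge n+\alpha(n)-e'$. An immersion of $L^{2m+1}(2^e)$ gives one of its covering space $L^{2m+1}(2^{e'})$. By Theorem~\ref{main}, the immersion dimension therefore exceeds
$$4m-\max\{2\alpha(m),\,6\alpha(m)-6e\}-12H-2.$$

In the other direction, Theorem~\ref{high} gives an embedding in dimension $4m-2\alpha(m)+O(H)$. Next let $\epsilon'=\max\{\epsilon(a):a\le l+3\}$, which is $o(l)$. For large $m$, Theorem~\ref{low} with $n=m+\epsilon'$ gives an embedding in dimension $4m-6\alpha(m)+6e+5\epsilon'+6H$. None of these error terms depends on $e$.
\end{proof}

\begin{example}
The two bounds can be a bounded distance apart at the critical ratio $e\approx\frac23\alpha(m)$. Let $\delta$ be a power of two, and let $n$ be a multiple of $16\delta$ with $\alpha(n)=3\delta$. Put $e=2\delta$ and $m=n+\delta$. Theorems~\ref{main} and~\ref{high} give
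$$4m-6\delta-1\ \le\ \Emb(L^{2m+1}(2^e))\ \le\ 4m-6\delta+7.$$
For this $n$, the lower bound in \eqref{old} is $4m-10\delta+2$.
\end{example}

\begin{remark}
The proof of Theorem~\ref{asym} gives the error $O(\log\log m)$ in the lower bound, and also in the upper bound when $e\ge\frac23\alpha(m)$. For smaller $e$ the error in the upper bound comes from Fact~\ref{nilp}, and we do not know whether it can be reduced to $O(\log\log m)$ uniformly in $e$. Nor do we determine the asymptotic behavior in low torsion when $m$ is very close to a multiple of a large power of two. There $\alpha$ varies abruptly, and Theorems~\ref{main} and~\ref{low} can be far apart.
\end{remark}

\end{document}
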